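\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\gp}[3]{(#2\cdot #3)_{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof that random subgroups\\ are virtually hyperbolically embedded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maher and Sisto proved that finitely many independent random walks on an
acylindrically hyperbolic group $G$ generate, with probability tending to
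one, a free group whose product with the maximal finite normal subgroup
$E(G)$ is hyperbolically embedded. We give a short proof, based on a spectral
gap for the conjugation action on $G\setminus E(G)$. The only result on random
walks that we quote is positivity of the drift. The walks may have different
step distributions and unrelated lengths, and the hypothesis of bounded steps
is relaxed to a finite first moment.
\end{abstract}

\tableofcontents

\section{Introduction}

A group is \emph{acylindrically hyperbolic}, in the sense of Osin
\cite{osin}, if it has a non-elementary acylindrical action on a hyperbolic
space. Much of the theory of these groups rests on the \emph{hyperbolically
embedded subgroups} of Dahmani, Guirardel and Osin \cite{dgo}, and especially
on the virtually free ones. Maher and Sisto \cite{ms} showed that such
subgroups can be found by choosing generators at random.

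The purpose of this paper is to give a simpler proof of their theorem. Here is
its best known case; the full statement is Theorem \ref{thm:main} below.
Throughout, $E(G)$ is the maximal finite normal subgroup of $G$.

\begin{theorem}[Maher--Sisto]\label{thm:simple}
Let $\mu$ be a finitely supported probability measure on an acylindrically
hyperbolic group $G$, whose support generates $G$ as a semigroup. Fix $k$, and
let $H$ be generated by the positions at time $n$ of $k$ independent
$\mu$-random walks. With probability tending to one as $n\to\infty$:
\begin{enumerate}
\item $H$ is free on these $k$ elements and is quasi-isometrically embedded;
\item $HE(G)=H\ltimes E(G)$, and this subgroup is hyperbolically embedded in $G$.
\end{enumerate}
\end{theorem}

The first assertion goes back to Taylor and Tiozzo \cite{tt}. The difficulty
in the second is to show that no unexpected element of $G$ carries a long
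piece of a random geodesic alongside another such piece. The proof in
\cite{ms} starts from three exponential decay estimates and five matching
estimates, several of them due to Calegari and Maher \cite{cm}. It shows by
separate arguments that one random element is irreversible, coarsely primitive
and coarsely asymmetric, and then passes to many generators using two further
matching estimates. Maher and Tiozzo \cite{mt2} extended the case of one
generator to WPD actions, with an exponential rate, and Abbott and Hull
\cite{ah} used their work to obtain geometric separation in that setting.
Recent papers on random quotients \cite{abmnr,ct} also draw on \cite{mt2}. We
do not treat WPD actions or rates here.

Our proof uses one matching estimate. It comes from the fact that a random
walk is exponentially unlikely to conjugate a given element outside $E(G)$ to
another given element. Cut a matched piece of a walk into three blocks. By
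acylindricity, the two outer blocks determine the matching element up to
polynomially many choices. The middle block must then solve one of
polynomially many equations in $G$, and each is exponentially unlikely to
hold. This rules out translations, flips and finite symmetries together. The
argument does not use hitting measures, decay of shadows, deviation
inequalities or axes of random elements, and it needs no separate treatment of
one generator.

The ingredients have the following sources. The spectral gap is a version,
relative to a subgroup, of the theorem that acylindrically hyperbolic groups
with trivial $E(G)$ are not inner amenable \cite[Theorem 8.14]{dgo}. We prove
it directly, by a ping-pong argument of the kind familiar for free groups
\cite{effros}, followed by the argument of Kesten and Day \cite{kesten,day}.
Kesten's theorem for the regular representation was applied to this class of
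groups by Sisto \cite{sisto} and by Mathieu and Sisto \cite{mathieu-sisto}.
Our tracking lemma is a form of the argument of Delzant and Kaimanovich, see
\cite{kaimanovich}. The final step is a coarse version of the fact that words
with small overlaps generate a malnormal subgroup of a free group, compare
\cite{jit}. The idea of handling unequal lengths by looking near the ends of
the generators is taken from \cite[Section 6]{ms}. What is new, as far as we
know, is the use of the conjugation action in the three block argument, and
the reduction of the whole theorem to the resulting estimate.

\section{Background and main theorem}\label{sec:background}

Let a countable group $G$ act by isometries on a geodesic hyperbolic space
$(X,d)$, not assumed proper. Fix a basepoint $o$ and write $|g|=d(o,go)$. The
action is \emph{acylindrical} if for every $K$ there are $R(K)$ and $N(K)$
such that, whenever $d(x,y)\ge R(K)$, at most $N(K)$ elements move both $x$
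and $y$ by at most $K$. A hyperbolic (that is, loxodromic) element $g$ has a
pair of fixed points $\Lambda(g)\subset\partial X$. Two hyperbolic elements
are \emph{independent} if these pairs are disjoint, and a subgroup or
subsemigroup is \emph{non-elementary} if it contains two independent
hyperbolic elements. We say $G$ acts \emph{acylindrically hyperbolically} if
the action is acylindrical and $G$ is non-elementary.

We use the following standard facts about such actions, see
\cite[Proposition 6]{bf} and \cite[Section 6]{dgo}. The group $G$ has a unique
maximal finite normal subgroup $E(G)$. The fixed pairs of two hyperbolic
elements are equal or disjoint. If $g$ is hyperbolic, the stabilizer $E(g)$ of
$\Lambda(g)$ contains $E(G)$, and contains $\gen g$ with finite index.

As in \cite{ms}, a hyperbolic element $g$ is \emph{weakly asymmetric} if
$E(g)=\gen g\ltimes E(G)$. A finitely generated subgroup is
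\emph{quasi-isometrically embedded} in $X$ if its orbit map is a
quasi-isometric embedding. A subgroup $J$ is \emph{geometrically separated} if
for every $x\in X$ and $D\ge0$, the $D$-neighbourhoods of $Jx$ and $gJx$
intersect in a set whose diameter is bounded independently of
$g\in G\setminus J$.

\begin{definition}\label{def:admissible}
A probability measure $\mu$ on $G$ is \emph{admissible} if
$\sum_g\mu(g)|g|<\infty$, the semigroup generated by $\supp\mu$ is
non-elementary, and the group generated by $\supp\mu$ contains a weakly
asymmetric element.
\end{definition}

The $\mu$-random walk is $w_n=u_1\cdots u_n$, where the steps $u_t$ are
independent with law $\mu$.

\begin{theorem}\label{thm:main}
Let a countable group $G$ act acylindrically hyperbolically on $X$. Let
$(w_{1,n}),\dots,(w_{k,n})$ be independent random walks with admissible step
distributions $\mu_1,\dots,\mu_k$, and put
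$H=\gen{w_{1,n_1},\dots,w_{k,n_k}}$. With probability tending to one as
$\min n_i\to\infty$:
\begin{enumerate}
\item every $w_{i,n_i}$ is hyperbolic and weakly asymmetric;
\item $H$ is free on the $w_{i,n_i}$ and quasi-isometrically embedded in $X$,
and $HE(G)=H\ltimes E(G)$;
\item $H\ltimes E(G)$ is geometrically separated in $X$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{ms}, in which $X$ is separable, and
each support has bounded image in $X$ and generates a non-elementary subgroup
containing a weakly asymmetric element.

The word ``generates'' needs a comment. If it means generation as a semigroup,
as in \cite{mt}, then such a measure is clearly admissible. If it means
generation as a group, one must add that the semigroup contains some
hyperbolic element $g$, since otherwise conclusion (1) is impossible. The
measure is then again admissible. Indeed, choose $u\in\supp\mu$ outside
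$E(g)$. Then $u\Lambda(g)$ and $\Lambda(g)$ are disjoint, so $ug^m$ is
hyperbolic for large $m$, and it is independent of $g$ because it is not in
$E(g)$. The next example, which is not used later, shows that the added
condition is not automatic.

\begin{example}
Let $G$ be free on $a,b$, and let $X$ be its Cayley graph with respect to all
positive words. For distinct $x,y\in G$, the distance $d(x,y)$ is one more
than the number of \emph{turns} on the path from $x$ to $y$ in the usual
Cayley tree, a turn being a vertex at which the exponent changes sign. Thus
$d$ is additive along such paths up to an error of $1$, and $X$ is hyperbolic.
If $g$ moves two distant vertices $x,y$ by at most $K$, it sends the middle
turn $z$ of their path to a turn of the same path, with
$|d(x,gz)-d(x,z)|\le K$. This leaves at most $2K+1$ choices for $gz$, hence
for $g$, so the action is acylindrical. The elements $ab^{-1}$ and $a^{-1}b$
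are hyperbolic, independent and weakly asymmetric. The support of the uniform
measure on $\{a,b\}$ generates $G$ as a group, but its random walk visits only
positive words, which are elliptic.
\end{example}

\subsection{Hyperbolically embedded subgroups}

We refer to \cite{dgo} for the definition, since we need only the following
criterion. It is \cite[Theorem 4.42]{dgo}, as refined in
\cite[Theorem 3.16]{hull} and \cite[Theorem 3.9, Corollary 3.10]{ams}.

\begin{theorem}\label{thm:criterion}
If $G$ acts acylindrically hyperbolically on $X$, then every finitely
generated subgroup which is quasi-isometrically embedded and geometrically
separated in $X$ is hyperbolically embedded in $G$. When $X=\Cay(G,Y)$, it is
hyperbolically embedded with respect to $Y$.
\end{theorem}

So, exactly as in \cite{ms}, the subgroup $H\ltimes E(G)$ of Theorem
\ref{thm:main} is hyperbolically embedded, with respect to $Y$ when
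$X=\Cay(G,Y)$. Weakly asymmetric elements exist by \cite[Lemma 6.18]{dgo}, so
the measure in Theorem \ref{thm:simple} is admissible, and that theorem
follows. Theorem \ref{thm:criterion} plays no part in the proof of Theorem
\ref{thm:main}.

\subsection{Outline}

Section \ref{sec:estimates} contains the probability. We prove the conjugation
estimate, show that each walk tracks the geodesic between its endpoints, and
deduce that these geodesics have no long non-trivial \emph{anchored matches}.
A match is anchored if its distance from the ends of the geodesics is at most
comparable to its length. Some such restriction is needed, because a very long
walk may well contain a copy of a much shorter one.

The rest is deterministic. In Section \ref{sec:schottky} we show that long
generators with no long non-trivial anchored matches generate a Schottky
group. In Section \ref{sec:separation} we show that a long overlap between its
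orbit and a translate contains an anchored match. This gives geometric
separation, and weak asymmetry follows from that.

\subsection{Notation and standing assumptions}

From now on $G$ acts acylindrically hyperbolically on $X$, and all step
distributions are admissible. We write $[x,y]$ for a geodesic from $x$ to $y$,
and we fix a choice of $[o,go]$ for each $g\in G$. The Gromov product
$\gp zxy=\frac12(d(z,x)+d(z,y)-d(x,y))$ satisfies
\begin{equation}\label{eq:gp}
\gp zxy+\gp xzy=d(x,z),\qquad \gp zxy\ge d(z,x)-d(x,y).
\end{equation}
Choose $\delta\ge1$ so that $|e|\le\delta$ for all $e\in E(G)$, and so that
triangles are $\delta$-thin: points of $[z,x]$ and $[z,y]$ at the same
distance $s\le\gp zxy$ from $z$ are at most $\delta$ apart. We use four
standard consequences of thinness. See \cite[III.H.1]{bh} for background, and
\cite[Lemma 3.8]{gouezel} for the last one.

\begin{itemize}
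\item[(H1)] $\gp wxz\ge\min\{\gp wxy,\gp wyz\}-\delta$.
\item[(H2)] The point of $[x,y]$ at distance $s$ from $x$ is within
$\gp zxy+|s-\gp xzy|+\delta$ of $z$.
\item[(H3)] Suppose $d(x,x'),d(y,y')\le D$. Every point of $[x,y]$ further
than $D+2\delta$ from both $x$ and $y$ is within $2\delta$ of $[x',y']$.
Points of $[x,y]$ and $[x',y']$ at the same distance from $x$ and $x'$
respectively are at most $3D+4\delta$ apart.
\item[(H4)] If consecutive points of $x_0,\dots,x_m$ are at least
$2r+4\delta+1$ apart, and $\gp{x_p}{x_{p-1}}{x_{p+1}}\le r$ for $0<p<m$, then
$\gp{x_p}{x_0}{x_m}\le r+2\delta$ for all $p$.
\end{itemize}

\section{Estimates for random walks}\label{sec:estimates}

\subsection{Exponential decay}

The following proposition is the only place where we use the weakly asymmetric
element of Definition \ref{def:admissible}.

\begin{prop}\label{prop:decay}
For an admissible $\mu$ there are $C>0$ and $0<c<1$ such that
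\[
\P(w_ngw_n^{-1}=g')\le Cc^n\qquad\text{and}\qquad\P(w_n=g')\le Cc^n
\]
for all $n\ge0$, $g\in G\setminus E(G)$ and $g'\in G$.
\end{prop}

Let $\Gamma$ be the group generated by $\supp\mu$. It acts by conjugation on
$\Omega=G\setminus E(G)$. A \emph{mean} on $\Omega$ is a finitely additive
probability measure defined on all subsets.

\begin{lemma}\label{lem:mean}
There is no $\Gamma$-invariant mean on $\Omega$.
\end{lemma}

\begin{proof}
Let $h\in\Gamma$ be weakly asymmetric, and let $f$ be a conjugate of $h$ by an
element of $\Gamma\setminus E(h)$. Then $f$ is weakly asymmetric and
independent of $h$. Every element of $E(h)\setminus E(G)$ has the form $h^je$
with $j\ne0$ and $e\in E(G)$, so is hyperbolic with fixed pair $\Lambda(h)$.
The same applies to $f$, and therefore $E(h)\cap E(f)=E(G)$. Suppose that $m$
is an invariant mean.

\emph{Finite sets are null.} A point of positive mass has finite orbit, so it
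commutes with non-zero powers of $h$ and of $f$. It then lies in
$E(h)\cap E(f)=E(G)$, which is disjoint from $\Omega$.

\emph{The sets $B_K=\{g\in\Omega:|g|\le K\}$ are null.} Elements of
$h^jB_Kh^{-j}$ move $h^jo$ by at most $K$. As $j$ runs over the multiples of a
large integer, these sets have pairwise finite intersections, by
acylindricity. They all have mass $m(B_K)$, so this mass is zero.

Now for $x\in\Gamma$ put
\[
U(x)=\{g\in\Omega:\gp o{xo}{go}\ge|x|/2-\delta\}.
\]
Let $g\in\Omega$ with $|g|\ge3|x|$. By \eqref{eq:gp},
\[
\gp o{x^{-1}o}{go}+\gp o{xo}{xgo}=|x|,\qquad
\gp o{xgo}{xgx^{-1}o}\ge|xg|-|x|\ge|x|.
\]
One of the two summands is at least $|x|/2$. If it is the first, then
$g\in U(x^{-1})$. If it is the second, then $xgx^{-1}\in U(x)$ by (H1). As
$B_{3|x|}$ is null, we obtain
\[
m(U(x^{-1}))+m(U(x))\ge1.
\]
On the other hand, if $U(x)$ meets $U(y)$ then
$\gp o{xo}{yo}\ge\frac12\min\{|x|,|y|\}-2\delta$, by (H1). The four sequences
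$h^{\pm j}o$, $f^{\pm j}o$ converge to distinct boundary points, so their
mutual Gromov products are bounded. For large $j$ the four sets
$U(h^{\pm j})$, $U(f^{\pm j})$ are therefore disjoint. Their total mass is at
least $2$, a contradiction.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:decay})]
Let $\pi$ be the conjugation representation of $\Gamma$ on $\ell^2(\Omega)$,
and let $P=\sum_u\mu(u)\pi(u)$, so that $\|P\|\le1$. Suppose $P$ has spectral
radius $1$. Boundary points of the spectrum are approximate eigenvalues, so
there are $z\in\mathbb C$ with $|z|=1$ and unit vectors $\xi_j$ with
$\|P\xi_j-z\xi_j\|\to0$. Then
\[
\sum_u\mu(u)\|\pi(u)\xi_j-z\xi_j\|^2
=2-2\operatorname{Re}\langle P\xi_j,z\xi_j\rangle\to0.
\]
Hence the probability measures $|\xi_j|^2$ on $\Omega$ are asymptotically
invariant in $\ell^1$ under each $u\in\supp\mu$. Their limit along a
non-principal ultrafilter is a $\Gamma$-invariant mean, contradicting Lemma
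\ref{lem:mean}.

So $\|P^n\|\le Cc^n$ for some $C$ and $c<1$. The first probability in the
proposition is $\langle P^n\mathbf 1_g,\mathbf 1_{g'}\rangle$ if
$g'\in\Omega$, and zero otherwise, which gives the first bound. The second
follows, since the value of $w_n$ determines that of $w_ngw_n^{-1}$.
\end{proof}

\subsection{Tracking}

We quote positivity of the drift, due to Maher and Tiozzo
\cite[Theorem 1.2]{mt}. In the form below, with no separability assumption, it
follows from \cite[Theorem 1.1]{gouezel} and the subadditive ergodic theorem.
It does not depend on acylindricity.

\begin{theorem}\label{thm:drift}
If $\sum_g\mu(g)|g|<\infty$ and $\supp\mu$ generates a non-elementary
semigroup, then there is a constant $L>0$, the \emph{drift}, such that
$|w_n|/n\to L$ almost surely.
\end{theorem}

This already forces the walk to follow its geodesic, with an error that is
small compared to the distance from the nearer end.

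\begin{lemma}\label{lem:tracking}
Let $\gamma\colon[0,n]\to X$ parameterize $[o,w_no]$ at constant speed
$\lambda=|w_n|/n$. For each $\theta>0$, the probability that
\[
|\lambda-L|\le\theta\quad\text{and}\quad
d(w_to,\gamma(t))\le\theta\,(\min\{t,n-t\}+r)\ \text{ for }t=0,\dots,n
\]
tends to one as $r\to\infty$, uniformly in $n\ge r$.
\end{lemma}

\begin{proof}
Let $b=\min\{\theta/8,L/4\}$, and fix an integer $M\ge2\delta/L$. Almost
surely $|w_t|/t\to L$, and also $|u_t|/t\to0$, as the first moment is finite.
So with probability tending to one as $r\to\infty$,
\[
\bigl||w_t|-Lt\bigr|\le b(t+r)\quad\text{and}\quad
d(w_to,w_{t+j}o)\le b(t+r)\qquad\text{for all }t\ge0,\ 0\le j\le M.
\]
Assume this holds. Then $|\lambda-L|\le2b$. Put $F(t)=Lt-2b(t+r)$. We have
$F(t+M)\ge F(t)+\delta$, and \eqref{eq:gp} gives
$\gp o{w_to}{w_{t+j}o}\ge F(t)$ for $0\le j\le M$. It follows that
\[
\gp o{w_to}{w_no}\ge F(t)-\delta\qquad(0\le t\le n).
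\]
Indeed, this is clear for $t\ge n-M$, and (H1) deduces it for $t$ from the
same statement for $t+M$. This Gromov product is also at most
$|w_t|\le Lt+b(t+r)$. So by (H2) and \eqref{eq:gp},
\[
d(w_to,\gamma(t))\le\bigl(|w_t|-\gp o{w_to}{w_no}\bigr)
+\bigl|\lambda t-\gp o{w_to}{w_no}\bigr|+\delta\le7b(t+r)+3\delta,
\]
which is at most $\theta(t+r)$ for large $r$.

The argument works for any choice of geodesic. Apply it also to the reversed
walk $w_n^{-1}w_{n-t}$ and the geodesic $w_n^{-1}\gamma(n-t)$. The steps now
have the admissible law $g\mapsto\mu(g^{-1})$, which has the same drift since
$|w_n^{-1}|=|w_n|$. This gives the bound $\theta(n-t+r)$.
\end{proof}

\subsection{Matching}

For the rest of the paper, $\e=10^{-5}$.

\begin{definition}\label{def:match}
Let $\gamma_1,\dots,\gamma_k$ be geodesic segments and $\ell$ a positive
integer. An \emph{anchored match of length $\ell$} consists of indices $i,j$,
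an element $g\in G$, and unit speed subgeodesics
$\sigma,\sigma'\colon[0,\ell]\to X$ of $\gamma_i,\gamma_j$ respectively, each
running in either direction, such that:
\begin{enumerate}
\item $d(\sigma(s),g\sigma'(s))\le\e\ell$ for all $s\in[0,\ell]$;
\item $\sigma$ lies in the closed $2\ell$-ball about an endpoint of
$\gamma_i$, and $\sigma'$ lies in the closed $2\ell$-ball about an endpoint of
$\gamma_j$.
\end{enumerate}
The match is \emph{trivial} if $i=j$ and $g\in E(G)$.
\end{definition}

The segments $\sigma$ and $\sigma'$ are allowed to overlap, or to coincide.

\begin{prop}\label{prop:match}
In the setting of Theorem \ref{thm:main}, let $\gamma_i=[o,w_{i,n_i}o]$. The
probability that $\gamma_1,\dots,\gamma_k$ have a non-trivial anchored match
of length at least $r$ tends to zero as $r\to\infty$, uniformly in
$n_1,\dots,n_k\ge r$.
\end{prop}

We begin with a well-known consequence of acylindricity, compare
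\cite[Proposition 5.31]{dgo}. Let $N=N(4\delta+2)$ and
$\rho_0=\max\{2\delta,R(4\delta+2)\}$.

\begin{lemma}\label{lem:count}
Let $\rho\ge\rho_0$, and let $x,y,x',y'\in X$ with $d(x,y)\ge10\rho$. At most
$36N\rho^2$ elements $g$ satisfy both $d(x',gx)\le\rho$ and $d(y',gy)\le\rho$.
\end{lemma}

\begin{proof}
Let $p,q\in[x,y]$ be at distance $3\rho$ from $x,y$ respectively. By (H3),
$gp$ is within $2\delta$ of a point of $[x',y']$, and that point is at most
$5\rho$ from $x'$. So $gp$ is within $2\delta+1$ of one of at most $6\rho$
points which do not depend on $g$. The same holds for $gq$. If $g$ and $g'$
give the same pair of points, then $g^{-1}g'$ moves $p$ and $q$ by at most
$4\delta+2$. Since $d(p,q)\ge\rho_0$, each pair arises from at most $N$
elements.
\end{proof}

We now give the three block argument. Choose $C$ and $c$ so that Proposition
\ref{prop:decay} holds for all the $\mu_i$. Fix indices $i,j$, a number
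$\rho\ge\rho_0$, and non-random times $t_0\le t_1\le t_2\le t_3$ and
$t'_0,\dots,t'_3$. Write $x_p=w_{i,t_p}$ and $y_p=w_{j,t'_p}$. Say that
$g\in G$ \emph{$\rho$-aligns} these times if
\[
d(x_po,gy_po)\le\rho\ \text{ for }p=0,1,2,3,\qquad
d(y_0o,y_1o)\ge10\rho,\qquad d(y_2o,y_3o)\ge10\rho.
\]

\begin{lemma}\label{lem:blocks}
Let $Q=(36N\rho^2)^2\,Cc^{\,t_2-t_1}$.
\begin{itemize}
\item[(a)] Suppose $i=j$ and $t'_p=t_p$ for all $p$. The probability that some
$g\notin E(G)$ $\rho$-aligns these times is at most $Q$.
\item[(b)] Suppose that $i\ne j$, or that all $t'_p\le t_1$, or that all
$t'_p\ge t_2$. The probability that some $g\in G$ $\rho$-aligns these times is
at most $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on all steps of all the walks, except steps $t_1+1,\dots,t_2$ of
walk $i$. The middle block $v=x_1^{-1}x_2$ still has the law of
$w_{i,t_2-t_1}$. In both cases the outer blocks $x_1^{-1}x_0$, $x_2^{-1}x_3$,
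$y_1^{-1}y_0$ and $y_2^{-1}y_3$ are now fixed. In case (b), so is
$v'=y_1^{-1}y_2$.

If $g$ $\rho$-aligns the times, put $\alpha=x_1^{-1}gy_1$ and
$\beta=x_2^{-1}gy_2$, so that
\[
v\beta=\alpha v'.
\]
The element $\alpha$ takes $o$ and $y_1^{-1}y_0o$ to within $\rho$ of $o$ and
$x_1^{-1}x_0o$ respectively. Likewise $\beta$ takes $o$ and $y_2^{-1}y_3o$ to
within $\rho$ of $o$ and $x_2^{-1}x_3o$. By Lemma \ref{lem:count}, the pair
$(\alpha,\beta)$ belongs to a set of size at most $(36N\rho^2)^2$ which
depends only on the outer blocks.

In case (a) we have $v'=v$, so $v\beta v^{-1}=\alpha$, and $\beta\notin E(G)$
because it is conjugate to $g$. In case (b) we have $v=\alpha v'\beta^{-1}$.
For each fixed pair $(\alpha,\beta)$, the relevant equation holds with
conditional probability at most $Cc^{\,t_2-t_1}$, by Proposition
\ref{prop:decay}. Summing over the pairs gives the result.
\end{proof}

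\begin{proof}[Proof (of Proposition \ref{prop:match})]
Choose $\kappa>0$ so that all $k$ drifts lie in $[2\kappa,1/(2\kappa)]$. We
may assume that $r$ is large, and that every walk satisfies the conclusion of
Lemma \ref{lem:tracking} with $\theta=\e\kappa/8$. Each $\gamma_i$,
parameterized by $[0,n_i]$, then has speed in $[\kappa,1/\kappa]$. Define the
\emph{time} of a point $z=\gamma_i(\tau)$ to be $t=\lfloor\tau\rfloor$. If
$\ell\ge r$ and $z$ is within $2\ell$ of an endpoint of $\gamma_i$, then
\begin{equation}\label{eq:time}
\min\{t,n_i-t\}\le3\ell/\kappa,\qquad
d(z,w_{i,t}o)\le1/\kappa+\theta(3\ell/\kappa+r)\le\e\ell.
\end{equation}
Suppose there is a non-trivial anchored match of length $\ell\ge r$. We find
times which its element $g$ aligns.

\emph{Case (a): $i=j$ and $d(\sigma(s),\sigma'(s))\le\ell/100$ for all $s$.}
Here $g\notin E(G)$. For $p=0,1,2,3$, let $t_p=t'_p$ be the time of
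$\sigma'(p\ell/3)$. By \eqref{eq:time}, $g$ moves each point $w_{i,t_p}o$ by
at most $\ell/100+3\e\ell$, and consecutive points are at least
$\ell/3-2\e\ell$ apart. So $g$ $\rho$-aligns these times for $\rho=\ell/50$.

\emph{Case (b): otherwise.} If $i=j$, then $d(\sigma(s),\sigma'(s))$ is the
absolute value of an affine function of $s$, so it exceeds $\ell/100$ at $s=0$
or $s=\ell$. Reversing both segments if necessary, we assume this happens at
$s=0$. Whether or not $i=j$, let $t_p$ and $t'_p$ be the times of
$\sigma(p\ell/1000)$ and $\sigma'(p\ell/1000)$. Since
$\ell/1000-2\e\ell\ge30\e\ell$, \eqref{eq:time} shows that $g$ $\rho$-aligns
these times for $\rho=3\e\ell$. If $i=j$, the restrictions of $\sigma$ and
$\sigma'$ to $[0,3\ell/1000]$ are disjoint subsegments of $\gamma_i$, so
either $\max t'_p\le\min t_p$ or $\min t'_p\ge\max t_p$.

In both cases the $t_p$ are monotone in $p$, and after replacing $p$ by $3-p$
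if necessary they increase, with $t_2-t_1\ge\kappa\ell/1000-1$. Thus one of
the events of Lemma \ref{lem:blocks} occurs, with $\rho$ equal to $\ell/50$ or
$3\e\ell$. By \eqref{eq:time} there are $O(\ell^8)$ possibilities for the
indices and the eight times, and each event has probability
$O(\ell^4c^{\kappa\ell/1000})$. The implied constants do not depend on the
$n_i$. The union of all these events therefore has probability
\[
O\Bigl(\sum_{\ell\ge r}\ell^{12}c^{\kappa\ell/1000}\Bigr),
\]
which tends to zero as $r\to\infty$.
\end{proof}

\section{Schottky groups}\label{sec:schottky}

We now isolate the one property of the generators that the rest of the proof
uses.

\begin{definition}\label{def:good}
Let $r\ge\delta/\e$ be an integer. A tuple $a_1,\dots,a_k\in G$ is
\emph{$r$-good} if $|a_i|\ge10^8r$ for all $i$, and the geodesics
$\gamma_i=[o,a_io]$ have no non-trivial anchored match of length at least $r$.
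\end{definition}

Put $H=\gen{a_1,\dots,a_k}$, and call the segments $h\gamma_i$, for $h\in H$,
\emph{edges}. A reduced word $b_1\cdots b_m$ in the letters $a_i^{\pm1}$
determines a path of edges with vertices $x_p=b_1\cdots b_po$. We show that
this path follows a geodesic.

\begin{prop}\label{prop:schottky}
Let $a_1,\dots,a_k$ be $r$-good. Given a reduced word as above, let $\eta$ be
a unit speed geodesic from $x_0$ to $x_m$, and let $s_p=d(x_0,x_p)$. For
$1\le p\le m$:
\begin{enumerate}
\item $|b_p|-6r\le s_p-s_{p-1}\le|b_p|$;
\item if the $p$-th edge and $\eta([s_{p-1},s_p])$ are traversed at unit
speed, both from their initial points or both from their terminal points, then
they stay within $25r$ of each other.
\end{enumerate}
In particular $H$ is free on the $a_i$, it is quasi-isometrically embedded in
$X$, and each $a_i$ is hyperbolic.
\end{prop}

\begin{proof}
Let $a$ and $b$ be distinct letters. The edges from $o$ to $ao$ and to $bo$
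have the form $h\gamma_i$ and $h'\gamma_j$, with $h\in\{1,a_i^{-1}\}$ and
$h'\in\{1,a_j^{-1}\}$. If $\gp o{ao}{bo}\ge r$, their initial segments of
length $r$ stay within $\delta\le\e r$ of each other. This gives an anchored
match of length $r$ with element $h^{-1}h'$. It is non-trivial, because if
$i=j$ then $h^{-1}h'=a_i^{\pm1}$, which moves $o$ too far to lie in $E(G)$.
Hence $\gp o{ao}{bo}<r$.

So (H4) applies to each sequence $x_0,\dots,x_q$, and gives
$\gp{x_p}{x_0}{x_q}\le3r$ for $p\le q$. Since
$s_p-s_{p-1}=|b_p|-2\gp{x_{p-1}}{x_0}{x_p}$, we get (1). By (H2) and
\eqref{eq:gp},
\[
d(x_p,\eta(s_p))\le2\gp{x_p}{x_0}{x_m}+\delta\le7r,
\]
and (2) follows from (H3). Summing (1) gives $|b_1\cdots b_m|\ge m$, which
implies the remaining assertions.
\end{proof}

We call the parameters $s_p$ the \emph{marks} of $\eta$. By translation, every
geodesic joining two points of a set $gHo$ has marks, and between consecutive
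marks it follows a segment $gh\gamma_i$ with $h\in H$.

\section{Geometric separation}\label{sec:separation}

It remains to establish the following deterministic statement.

\begin{prop}\label{prop:separated}
If $a_1,\dots,a_k$ is $r$-good, then $J=HE(G)$ is geometrically separated in
$X$.
\end{prop}

We first deduce the main theorem from it.

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Put $a_i=w_{i,n_i}$ and $r=\lfloor\sqrt{\min n_i}\rfloor$. By Theorem
\ref{thm:drift} and Proposition \ref{prop:match}, the tuple $a_1,\dots,a_k$ is
$r$-good with probability tending to one. Suppose it is. By Proposition
\ref{prop:schottky}, the $a_i$ are hyperbolic, and $H$ is free on them and
quasi-isometrically embedded. Being torsion-free, $H$ meets $E(G)$ trivially,
so $J=H\ltimes E(G)$. This proves (2), and (3) is Proposition
\ref{prop:separated}.

For (1), let $g\in E(a_i)$. As $\gen{a_i}$ has finite index in $E(a_i)$, the
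unbounded subset $g\gen{a_i}o$ of $gJo$ lies in a bounded neighbourhood of
$\gen{a_i}o\subset Jo$. Geometric separation gives $g\in J$. Thus
$E(G)\le E(a_i)\le HE(G)$, and so $E(a_i)=(E(a_i)\cap H)E(G)$. Finally,
$E(a_i)\cap H$ is a virtually cyclic subgroup of the free group $H$ which
contains the basis element $a_i$, so it equals $\gen{a_i}$.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:separated})]
Let $A=\max|a_i|$. Every orbit $Jx$ lies in a bounded neighbourhood of $Ho$.
So it suffices to prove the following for each $D\ge0$. Suppose that a
geodesic $\eta$ with endpoints in $Ho$ has length at least $2D+10\delta+4A$,
and that its endpoints are within $D$ of the corresponding endpoints of a
geodesic $\eta'$ with endpoints in $gHo$. Then $g\in J$.

Remove a segment of length $D+3\delta$ from each end of $\eta$. By (H3), the
endpoints of what remains are within $2\delta$ of $\eta'$. By (H3) again, we
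can choose unit speed parameters on $\eta$ and $\eta'$ so that
\[
d(\eta(\tau),\eta'(\tau))\le10\delta\qquad\text{for }\tau\in[0,4A].
\]
We express the marks in these parameters. Put $\ell_0=10^7r$. By Proposition
\ref{prop:schottky}, the gaps between consecutive marks of either geodesic lie
between $2\ell_0$ and $A$.

Choose a mark $s_*\in[A,2A]$ of $\eta$. Let $t$ be the first mark of $\eta'$
with $t\ge s_*$, and let $s$ be the last mark of $\eta$ with $s\le t$. Write
$s^+$ for the mark of $\eta$ after $s$, and $t^-,t^+$ for the marks of $\eta'$
before and after $t$. All of these lie in $[0,4A]$, and
\[
t^-<s\le t<s^+.
\]
Define an integer $\ell\ge\ell_0$ and an interval $I$ of length $\ell$ as
follows.
\begin{itemize}
\item If $t-s\ge\ell_0$, let $\ell=\lfloor t-s\rfloor$ and $I=[s,s+\ell]$. Then
$I\subset[s,s^+]\cap[t^-,t]$.
\item If $t-s<\ell_0$, let $\ell=\ell_0$ and $I=[t,t+\ell]$. Then
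$I\subset[s,s^+]\cap[t,t^+]$.
\end{itemize}
Either way, $I$ lies in a gap of $\eta$ adjacent to $s$ and in a gap of
$\eta'$ adjacent to $t$, and every point of $I$ is within $2\ell$ of both $s$
and $t$.

Let $h\gamma_i$ and $gh'\gamma_j$, with $h,h'\in H$, be the segments which
$\eta$ and $\eta'$ follow over these two gaps. For $\tau\in I$, consider the
point of $h\gamma_i$ at distance $|\tau-s|$ from the end corresponding to $s$,
and the point of $gh'\gamma_j$ at distance $|\tau-t|$ from the end
corresponding to $t$. By Proposition \ref{prop:schottky}, the distance between
them is at most
\[
25r+10\delta+25r\le60r\le\e\ell.
\]
As $\tau$ runs over $I$, these points trace out subsegments of length $\ell$,
each contained in the $2\ell$-ball about an endpoint. Translating them back to
$\gamma_i$ and $\gamma_j$ gives an anchored match of length $\ell\ge r$ with
element $h^{-1}gh'$. This match must be trivial. Hence $h^{-1}gh'\in E(G)$,
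and $g\in J$.
\end{proof}

\end{document}
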